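\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\va}{\varphi}
\newcommand{\e}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\ifhmode\unskip\nobreak\fi\hbox{\hskip5pt\vrule width4pt height6pt depth1.5pt\hskip1pt}\vspace{1ex}}

\begin{document}
\title{The completeness of the Ribaucour transformation for orthogonal coordinate systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve, in every dimension, the completeness problem for the Ribaucour transformation of orthogonal curvilinear coordinate systems of $\R^n$: the iterated Ribaucour transforms of any one such system on a compact box are $C^\infty$-dense among all of them. The proof lets the skew-symmetric constant of a vectorial Ribaucour transformation tend to infinity, and shows that the resulting infinitesimal transformations generate all deformations. We deduce that every orthogonal system is a $C^\infty$-limit of rational ones, and also of Krichever's algebro-geometric systems with smooth spectral curves. The completeness and rational approximation theorems extend to Euclidean submanifolds with principal coordinates, in any codimension.
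\end{abstract}

The determination of the orthogonal curvilinear coordinate systems of Euclidean space is one of the oldest problems of differential geometry, and is the subject of Darboux's treatise \cite{da}. Such systems correspond to solutions of the Lam\'e equations, which are nonlinear and, for $n\geq 3$, overdetermined. Their general solution depends on $n(n-1)/2$ functions of two variables.

Several methods produce explicit solutions. The classical one is the Ribaucour transformation, which yields a new system from a given one and a solution of a linear problem. Its iterates are described by the superposition formula of Ganzha and Tsarev \cite{gt}, and by the vectorial transformation of Liu and Ma\~nas \cite{lm}, which Dajczer, Florit and Tojeiro \cite{dft} extended to submanifolds. Zakharov \cite{za} integrated the Lam\'e equations by the dressing method. Krichever \cite{kr} constructed orthogonal systems from compact Riemann surfaces, and Mironov and Taimanov \cite{mt} carried his construction over to singular curves.

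The solutions obtained from finitely many transformations, or from algebraic curves, are very special. The \emph{completeness problem} asks whether they are nevertheless dense among all solutions. For the Ribaucour transformation it was taken up in \cite{gt} and \cite{ga}, where a local form was established for $n=3$: finitely many derivatives of the solution at one point can be prescribed. This gives no control on any fixed neighborhood of the point. For algebro-geometric solutions, density theorems are known for periodic Schr\"odinger operators and related problems \cite{mo}, \cite{kr2}, but we know of none for the Lam\'e equations.

In this paper we settle both forms of the problem, for all $n$ and uniformly on any compact coordinate box. We prove in Theorem \ref{thm:main} that any orthogonal system can be carried arbitrarily close to any other, in the $C^\infty$ topology, by finitely many Ribaucour transformations. All the intermediate systems are free of singularities on the whole box.

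Our starting point is the work of Guimar\~aes and Tojeiro \cite{gut} on submanifolds of constant curvature. A vectorial Ribaucour transformation involves a matrix function $\Omega$ that is determined up to a skew-symmetric constant. They fix this constant by a Sylvester equation, in order to preserve the curvature, and then split the transformation into scalar ones by a decomposition theorem. We use the same two tools, but leave the constant free and make it large. The transformation is then close to the identity and automatically nonsingular. We show that its first order terms span all infinitesimal deformations of an orthogonal system, with bounds that allow us to follow any path of systems.

We derive from this a Weierstrass theorem: every orthogonal system is a limit of systems whose components, Lam\'e coefficients and unit frames are rational functions (Theorem \ref{thm:rat}). In particular, every surface patch parametrized by lines of curvature is a limit of rational patches parametrized by lines of curvature. We then prove that Krichever's systems with smooth spectral curves are dense (Theorem \ref{thm:kri}). Here a Sylvester equation reappears, and its solution describes a nodal curve that can be smoothed. All the results concern coordinate boxes, and nothing is claimed about closing conditions or umbilics.

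We point out that approximating a flow by compositions of elementary transformations is the method of Anders\'en and Lempert \cite{al} in complex analysis. The expansion of an infinitesimal deformation in products of solutions of the linear problem is an analogue of Kaup's completeness of squared eigenfunctions \cite{ka}.

\section{Preliminaries}

In this section we collect the facts we need on orthogonal systems and on the vectorial Ribaucour transformation. They are essentially known. We include short proofs, because we need them on a whole box and with estimates.

Throughout, $n\geq 2$ and $D=[0,\ell_1]\times\dots\times[0,\ell_n]$. Maps on $D$ are smooth up to the boundary unless otherwise stated. Vectors are columns, $e_1,\dots,e_n$ is the canonical basis of $\R^n$, and $\partial_i=\partial/\partial u_i$.

\subsection{Orthogonal coordinate systems}

An \emph{orthogonal system} is a map $f\colon D\to\R^n$ such that $\partial_if=v_iX_i$, where the functions $v_i$ are positive and the frame $X_1,\dots,X_n$ is orthonormal. Its rotation coefficients $h_{ij}=\partial_iv_j/v_i$, $i\neq j$, satisfy
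\begin{equation}\label{eq:frame}
\partial_jX_i=h_{ij}X_j\quad(i\neq j),\qquad \partial_iX_i=-\sum_{k\neq i}h_{ki}X_k,
\end{equation}
and hence the Darboux equations
\begin{equation}\label{eq:darboux}
\partial_kh_{ij}=h_{ik}h_{kj},\qquad i,j,k\ \text{distinct}.
\end{equation}
Note that $h^t=(h_{ji})$ also satisfies \eqref{eq:darboux}.

For $\theta\in[0,1]^n$ write $\theta u=(\theta_1u_1,\dots,\theta_nu_n)$. By a \emph{Volterra operator} we mean a finite sum of operators
$$
(Tx)(u)=u_j\int k(u,\theta)\,x(\theta u)\,d\mu(\theta),
$$
where $k$ is a matrix function and $\mu$ is a probability measure on $[0,1]^n$ whose $j$-th marginal is Lebesgue measure.

\begin{lemma}\label{le:volterra}
Let $T$ be a Volterra operator whose kernels have continuous $u$-derivatives up to order $m\geq 0$. Then $I-T$ is invertible on $C^m(D)$. If the kernels vary in a set on which these derivatives are bounded, then $(I-T)^{-1}$ is bounded and is a Lipschitz function of the kernels.
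\end{lemma}

\proof Put $|u|=\sum_iu_i$, and let $\|x\|_{r}$ be the supremum of $e^{-\lambda|u|}|\partial^\alpha x(u)|$ over $u\in D$ and $|\alpha|=r$. Since
$$
u_j\int e^{\lambda|\theta u|}d\mu\leq e^{\lambda|u|}\int_0^1u_je^{-\lambda(1-\theta_j)u_j}d\theta_j\leq \frac{e^{\lambda|u|}}{\lambda},
$$
the Leibniz rule gives $\|Tx\|_r\leq C(\lambda^{-1}\|x\|_r+\sum_{l<r}\|x\|_l)$ for $r\leq m$, with $C$ independent of $\lambda$. Thus $T$ has norm at most $1/2$ with respect to $\sum_{r\leq m}\delta^r\|\cdot\|_r$ if $\delta$ is small and $\lambda$ is large. The last assertion follows from the resolvent identity.\qed

In particular, if the kernels and $x_0$ are smooth in $u$ and in some parameters, so is $(I-T)^{-1}x_0$.

Let $u^{i,\theta}$, for $\theta\in[0,1]$, be the point obtained from $u$ by multiplying all its coordinates except the $i$-th by $\theta$. For any functions $h_{ij}$ define a Volterra operator by
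$$
(T_h\gamma)_i(u)=\int_0^1\sum_{j\neq i}u_j\,(h_{ij}\gamma_j)(u^{i,\theta})\,d\theta .
$$

\begin{proposition}[Darboux]\label{prop:goursat}
Let $h$ satisfy \eqref{eq:darboux}, and let $c=(c_1(u_1),\dots,c_n(u_n))$. Then $\gamma=(I-T_h)^{-1}c$ is the unique solution of
\begin{equation}\label{eq:lin}
\partial_j\gamma_i=h_{ij}\gamma_j,\qquad i\neq j,
\end{equation}
such that $\gamma_i(se_i)=c_i(s)$ for all $i$.
\end{proposition}

\proof Any such solution satisfies $\gamma=c+T_h\gamma$. Conversely, let $\gamma$ solve this equation and put $\Delta_{ij}=\partial_j\gamma_i-h_{ij}\gamma_j$. On each slice $u_i=\text{const}$, the form $\sum_{j\neq i}\Delta_{ij}du_j$ vanishes on the radial vector field. By \eqref{eq:darboux},
$$
\partial_k\Delta_{ij}-\partial_j\Delta_{ik}=h_{ik}\Delta_{kj}-h_{ij}\Delta_{jk}.
$$
The homotopy formula of the Poincar\'e lemma then gives $\Delta=T\Delta$ for a Volterra operator $T$. Hence $\Delta=0$.\qed

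\subsection{The vectorial Ribaucour transformation}

Let $f$ be an orthogonal system and let $V$ be a finite-dimensional Euclidean space. We call $\va\colon D\to V$ a \emph{potential} of $f$ if the maps $\gamma_i=v_i^{-1}\partial_i\va$ satisfy \eqref{eq:lin}. Every solution of \eqref{eq:lin} comes from a potential, since it makes the form $\sum_iv_i\gamma_idu_i$ closed. Set
$$
F=\sum_kX_k\gamma_k^t\colon D\to \text{Hom}(V,\R^n),\qquad \beta_i=\partial_i\gamma_i+\sum_{k\neq i}h_{ki}\gamma_k .
$$
Then $\partial_iF=X_i\beta_i^t$ by \eqref{eq:frame}, and comparing mixed derivatives gives $\partial_j\beta_i=h_{ji}\beta_j$ for $i\neq j$. It follows that the equations
\begin{equation}\label{eq:omega}
\partial_i\Omega=\gamma_i\beta_i^t,\qquad \Omega+\Omega^t=F^tF
\end{equation}
have a solution $\Omega\colon D\to\text{End}(V)$, unique up to a skew-symmetric constant. We call $(\va,\Omega)$ \emph{Ribaucour data} for $f$. If $\Omega$ is invertible, put
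\begin{equation}\label{eq:transf}
\begin{aligned}
\tilde f&=f-F\Omega^{-1}\va, &\qquad \tilde X_i&=X_i-F\Omega^{-1}\gamma_i,\\
\tilde v_i&=v_i-\beta_i^t\Omega^{-1}\va, & \tilde h_{ij}&=h_{ij}-\beta_j^t\Omega^{-1}\gamma_i .
\end{aligned}
\end{equation}
Differentiation gives $\partial_i\tilde f=\tilde v_i\tilde X_i$ and $\partial_j\tilde X_i=\tilde h_{ij}\tilde X_j$. Moreover $\tilde X_i=(I-F\Omega^{-1}F^t)X_i$, and $I-F\Omega^{-1}F^t$ is orthogonal by \eqref{eq:omega}.

\begin{definition}
{\em The data $(\va,\Omega)$ are \emph{regular} if $\Omega$ is invertible and all the $\tilde v_i$ are positive on $D$. The orthogonal system $\tilde f$ is then the \emph{vectorial Ribaucour transform} of $f$ with these data. If $\dim V=1$, then $\Omega=|F|^2/2$, and
$$
\tilde f=f-\frac{2\va F}{|F|^2}
$$
is a \emph{Ribaucour transform} of $f$. A \emph{chain} is a finite sequence of orthogonal systems on $D$, each a Ribaucour transform of the preceding one.}
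\end{definition}

A Ribaucour transformation reverses orientation. The one with potential $\<f,e_1\>$, for which $F=e_1$ and $\beta_i=0$, is the reflection in a hyperplane.

\subsection{The decomposition theorem}

The following is the form we need of the decomposition theorem of \cite{lm}, \cite{dft} and \cite{gut}. Given an orthogonal splitting $V=V_1\oplus V_2$, we use the indices $1,2$ for the blocks of $\va$, $F$ and $\Omega$, and superscripts for those of $\gamma_i$ and $\beta_i$.

\begin{proposition}\label{prop:decomp}
Let $(\va,\Omega)$ be Ribaucour data for $f$ such that $(\va_1,\Omega_{11})$ is regular, with transform $f'$. Then
$$
\bar\va=\va_2-\Omega_{21}\Omega_{11}^{-1}\va_1,\qquad \bar\Omega=\Omega_{22}-\Omega_{21}\Omega_{11}^{-1}\Omega_{12}
$$
are Ribaucour data for $f'$. They are regular if and only if $(\va,\Omega)$ is, and in that case the two transforms coincide. Moreover, every scalar potential $\bar\va$ of $f'$ arises in this way from an extension of $(\va_1,\Omega_{11})$ with $\dim V_2=1$.
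\end{proposition}

\proof Primes refer to $f'$. Put $N=\Omega_{21}\Omega_{11}^{-1}$, $M=\Omega_{11}^{-1}\Omega_{12}$ and
$$
\bar\gamma_i=\gamma_i^2-N\gamma_i^1,\qquad \bar\beta_i=\beta^2_i-M^t\beta_i^1,\qquad \bar F=F_2-F_1M.
$$
By \eqref{eq:omega},
\begin{equation}\label{eq:dN}
\partial_iN=\bar\gamma_i(\beta_i^1)^t\Omega_{11}^{-1},\qquad \partial_iM=\Omega_{11}^{-1}\gamma_i^1\bar\beta_i^t .
\end{equation}
Hence $\partial_i\bar\va=v_i'\bar\gamma_i$, $\partial_j\bar\gamma_i=h'_{ij}\bar\gamma_j$, $\partial_i\bar F=X_i'\bar\beta_i^t$ and $\partial_i\bar\Omega=\bar\gamma_i\bar\beta_i^t$. The second equation in \eqref{eq:omega} gives
$$
\bar F=(I-F_1\Omega_{11}^{-1}F_1^t)(F_2-F_1N^t)=\sum_kX_k'\bar\gamma_k^t
\quad\text{and}\quad \bar F^t\bar F=\bar\Omega+\bar\Omega^t .
$$
Thus $(\bar\va,\bar\Omega)$ are Ribaucour data for $f'$. The Schur complement $\bar\Omega$ is invertible if and only if $\Omega$ is, and then block inversion gives $F\Omega^{-1}\va=F_1\Omega_{11}^{-1}\va_1+\bar F\bar\Omega^{-1}\bar\va$. This proves the second assertion.

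Now let $\bar\va$ be a scalar potential of $f'$. The rows $\rho_i=(\beta_i^1)^t\Omega_{11}^{-1}$ satisfy $\partial_j\rho_i=h'_{ji}\rho_j$, so the first equation in \eqref{eq:dN} has a solution $N$. Then $\va_2=\bar\va+N\va_1$ is a potential of $f$, with $\gamma_i^2=\bar\gamma_i+N\gamma_i^1$. The blocks $\Omega_{21}=N\Omega_{11}$, $\Omega_{12}=F_1^tF_2-\Omega_{21}^t$ and $\Omega_{22}=|F_2|^2/2$ complete $\Omega_{11}$ to a solution of \eqref{eq:omega}.\qed

\begin{corollary}\label{cor:chain}
The last member of a chain of $r$ transformations starting at $f$ is a vectorial Ribaucour transform of $f$ with $\dim V=r$.
\end{corollary}

\section{Infinitesimal Ribaucour transformations}

In this section we compute the first order term of a vectorial transformation with a large skew-symmetric constant, and show that such terms account for every deformation of an orthogonal system.

Fix $m\geq 1$. Let ${\cal B}$ be the Banach space of all quadruples $y=(f,X,v,h)$ of class $C^m$ on $D$, with no relations imposed among the entries. We identify an orthogonal system with the quadruple it determines.

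A \emph{seed} is a tuple $a=(a_0,c_1,\dots,c_n)$ with $a_0\in\R$ and $c_i\in C^\infty[0,\ell_i]$. Its norm is $\|a\|=|a_0|+\sum_i\|c_i\|_{C^{m+1}}$. For $y\in{\cal B}$ we define
\begin{gather*}
\gamma^a=(I-T_h)^{-1}c,\qquad F^a=\sum_k\gamma^a_kX_k,\qquad \va^a(u)=a_0+\int_0^1\sum_iu_i\,(v_i\gamma^a_i)(\theta u)\,d\theta,\\
\beta^a=(I-T_{h^t})^{-1}d,\qquad\text{where}\quad d_i(s)=c_i'(s)+\sum_{k\neq i}(h_{ki}\gamma^a_k)(se_i).
\end{gather*}
If $y$ is an orthogonal system, Proposition \ref{prop:goursat} shows that $\va^a$ is a scalar potential, that $\gamma^a$, $F^a$, $\beta^a$ are the associated maps, and that every scalar potential comes from a seed. The purpose of this definition of $\beta^a$ is that it involves no derivative of $y$.

Given two seeds, define $a\wedge b\colon{\cal B}\to{\cal B}$ by $(a\wedge b)(y)=(\delta f,\delta X,\delta v,\delta h)$, where
\begin{equation}\label{eq:wedge}
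\begin{aligned}
\delta f&=\va^bF^a-\va^aF^b, &\qquad \delta X_i&=\gamma_i^bF^a-\gamma_i^aF^b,\\
\delta v_i&=\va^b\beta_i^a-\va^a\beta_i^b, & \delta h_{ij}&=\gamma_i^b\beta_j^a-\gamma_i^a\beta_j^b .
\end{aligned}
\end{equation}
This is bilinear in $(a,b)$. By Lemma \ref{le:volterra}, on each ball of ${\cal B}$ there is a constant $C$ such that
\begin{equation}\label{eq:lip}
\|(a\wedge b)(y)\|\leq C\|a\|\|b\|,\qquad \|(a\wedge b)(y)-(a\wedge b)(y')\|\leq C\|a\|\|b\|\,\|y-y'\| .
\end{equation}

To interpret \eqref{eq:wedge}, let $y$ be an orthogonal system and take $V=\R^2$ and $\va=(\va^a,\va^b)^t$. Let $\Omega^0$ be the solution of \eqref{eq:omega} that is symmetric at $u=0$, and put
\begin{equation}\label{eq:large}
\Omega=\frac1\e J+\Omega^0,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Then $\Omega^{-1}=\e J^{-1}+O(\e^2)$ in $C^m$. So these data are regular for small $\e$, and by \eqref{eq:transf} the transform is
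\begin{equation}\label{eq:expansion}
\tilde y=y+\e\,(a\wedge b)(y)+O(\e^2).
\end{equation}
The smallness of $\e$ and the error term are uniform as long as $\|y\|$, $\|a\|$, $\|b\|$ and the $1/v_i$ stay bounded.

\begin{proposition}\label{prop:inf}
Let $y(\tau)$, $0\leq\tau\leq1$, be a smooth family of orthogonal systems. Then there are seeds $a_\nu(\tau)$ and $b_\nu(\tau)$, $\nu\geq0$, such that, for every $m$,
\begin{equation}\label{eq:series}
\sum_\nu\,\sup_\tau\|a_\nu(\tau)\|\,\sup_\tau\|b_\nu(\tau)\|<\infty
\quad\text{and}\quad
\dot y(\tau)=\sum_\nu\big(a_\nu(\tau)\wedge b_\nu(\tau)\big)(y(\tau)).
\end{equation}
\end{proposition}

\proof Call $(\delta f,\delta X,\delta v,\delta h)$ a \emph{deformation} of an orthogonal system $y$ if the matrix $W_{ij}=\<X_i,\delta X_j\>$ is skew-symmetric and
\begin{equation}\label{eq:deform}
\partial_i\delta f=\delta v_i\,X_i+v_i\,\delta X_i,\qquad \partial_j\delta X_i=\delta h_{ij}X_j+h_{ij}\,\delta X_j\quad(i\neq j).
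\end{equation}
Deformations form a closed linear subspace of ${\cal B}$, and each is determined by its first entry $\delta f$. The velocity $\dot y$ is a deformation, and so is $(a\wedge b)(y)$ by \eqref{eq:expansion}. For any deformation, \eqref{eq:frame} and \eqref{eq:deform} give
\begin{equation}\label{eq:W}
\partial_kW_{ij}=h_{ik}W_{kj}+h_{jk}W_{ik},\qquad i,j,k\ \text{distinct}.
\end{equation}
Let $\Pi_{ij}$ be the face of $D$ on which $u_k=0$ for all $k\neq i,j$. Integrating \eqref{eq:W} from $\Pi_{ij}$ and applying Lemma \ref{le:volterra}, we see that $W$ is determined by the restrictions $W_{ij}|_{\Pi_{ij}}$, $i<j$. We first match these restrictions.

Fix $i<j$ and write $(s,t)=(u_i,u_j)$ on $\Pi_{ij}$. On this face, the components $\gamma_i,\gamma_j$ of a solution of \eqref{eq:lin} satisfy the closed system
\begin{equation}\label{eq:plane}
\partial_t\gamma_i=h_{ij}\gamma_j,\qquad \partial_s\gamma_j=h_{ji}\gamma_i .
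\end{equation}
So they depend only on $c_i$ and $c_j$, and they are given by Riemann's formulae
\begin{align*}
\gamma_i(s,t)&=c_i(s)+\int_0^sA(s,t,\sigma)c_i(\sigma)\,d\sigma+\int_0^tB'(s,t,\rho)c_j(\rho)\,d\rho,\\
\gamma_j(s,t)&=c_j(t)+\int_0^sA'(s,t,\sigma)c_i(\sigma)\,d\sigma+\int_0^tB(s,t,\rho)c_j(\rho)\,d\rho .
\end{align*}
Here $(A,A')$ is the solution of \eqref{eq:plane} with $A(s,0,\sigma)=0$ and $A'(\sigma,t,\sigma)=h_{ji}(\sigma,t)$, and $(B,B')$ is defined symmetrically. These kernels are smooth in all variables, including $\tau$. To see this, extend the two coefficients of \eqref{eq:plane} smoothly, translate $s$ by $\sigma$, and use Lemma \ref{le:volterra}.

Let $a$ be a seed whose only nonzero entry is $c_i$, and $b$ a seed whose only nonzero entry is $c_j$. The matrix $W$ of $(a\wedge b)(y)$ has entries $W_{kl}=\gamma_k^a\gamma_l^b-\gamma_l^a\gamma_k^b$. If $\{k,l\}\neq\{i,j\}$, then $W_{kl}$ vanishes on $\Pi_{kl}$, because one of the two seeds contributes nothing there. On $\Pi_{ij}$ we have $W_{ij}=x+{\cal V}x$, where $x(s,t)=c_i(s)c_j(t)$ and
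$$
({\cal V}x)(s,t)=\int_0^sA\,x(\sigma,t)\,d\sigma+\int_0^tB\,x(s,\rho)\,d\rho+\int_0^s\!\!\int_0^t(AB-A'B')\,x(\sigma,\rho)\,d\rho\,d\sigma .
$$
This is a Volterra operator on $\Pi_{ij}$. Hence the equation
$$
x+{\cal V}x=\<X_i,\dot X_j\>|_{\Pi_{ij}}
$$
has a smooth solution $x(\tau,s,t)$. Extend $x$ to a smooth function that is periodic in $s$ and $t$, and expand it in a real Fourier series
$$
x=\sum_{p,q}x_{pq}(\tau)\,\vartheta_p(s)\,\vartheta_q(t).
$$
The coefficients decay faster than any power of $p+q$, uniformly in $\tau$. To each term assign the seed $a$ with $c_i=x_{pq}(\tau)\vartheta_p$ and the seed $b$ with $c_j=\vartheta_q$, all other entries being zero. Doing this for all $i<j$ we obtain pairs $(a_\nu,b_\nu)$, $\nu\geq1$, that satisfy the summability condition in \eqref{eq:series}.

By \eqref{eq:lip}, the series $\sum_{\nu\geq1}(a_\nu\wedge b_\nu)(y)$ converges in every $C^m$, uniformly in $\tau$. By construction, the deformation
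$$
(\delta f,\delta X,\delta v,\delta h)=\dot y-\sum_{\nu\geq1}(a_\nu\wedge b_\nu)(y)
$$
has $W_{ij}=0$ on $\Pi_{ij}$ for all $i<j$. Therefore $\delta X=0$, and $\partial_i\delta f$ is a multiple of $X_i$. It follows from \eqref{eq:frame} that the functions $\<\delta f,X_i\>$ solve \eqref{eq:lin}. Thus $\delta f=F^{a_0}$ for a seed $a_0(\tau)$, which is bounded in $\tau$ for every $m$. Let $b_0=(1,0,\dots,0)$, so that $\va^{b_0}=1$ and $F^{b_0}=0$. Then $(a_0\wedge b_0)(y)$ has first entry $\delta f$, and hence equals the remaining deformation.\qed

\section{The completeness theorem}

In this section we prove our main result. We first show that each of the fields $a\wedge b$ can be followed, to first order, by a chain.

\begin{lemma}\label{le:step}
Given $M>0$, there are $\e_0,C>0$ with the following property. Let $y$ be an orthogonal system and let $a,b$ be seeds such that $\|y\|$, $\|a\|$, $\|b\|$ and the $1/v_i$ are at most $M$. Then for $0<\e\leq\e_0$ there is a chain of four transformations from $y$ to a system $y'$ with
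$$
\|y'-y-\e\,(a\wedge b)(y)\|\leq C\e^2 .
$$
\end{lemma}

\proof Say that a seed $a$ is \emph{good} at $y$ if $\va^a$ defines a Ribaucour transform, that is, if
$$
F^a\neq0\quad\text{and}\quad v_i-\frac{2\beta_i^a\va^a}{|F^a|^2}>0\quad\text{on } D .
$$
In that case Proposition \ref{prop:decomp} splits the transformation with data \eqref{eq:large} into a chain of two.

Let $p$ be the seed of the potential $\<f,e_1\>$ of $y$. Its norm is bounded in terms of $M$, because \eqref{eq:frame} bounds $X$ in $C^{m+1}$. For a constant $\mu$, the seed $a+\mu p$ has
$$
F=F^a+\mu e_1,\qquad \va=\va^a+\mu\<f,e_1\>,\qquad \beta=\beta^a .
$$
So $\beta_i\va/|F|^2=O(1/\mu)$, and we can fix $\mu$, depending only on $M$, such that $a+\mu p$ is good at $y$. By \eqref{eq:expansion}, a chain of two transformations leads to
$$
y''=y+\e\,((a+\mu p)\wedge b)(y)+O(\e^2).
$$
At $y''$ the seed $-\mu p$ has $F=-\mu e_1+O(\e)$ and $\beta=O(\e)$, so it is good for small $\e$. Two more transformations lead to $y'=y''-\e\mu\,(p\wedge b)(y'')+O(\e^2)$. The statement follows from \eqref{eq:lip} and bilinearity.\qed

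\begin{theorem}\label{thm:main}
Let $f,g\colon D\to\R^n$ be orthogonal systems. For every $m$ and every $\eta>0$ there is a chain that starts at $f$ and ends at a system $\hat g$ with $\|\hat g-g\|_{C^m(D)}<\eta$.
\end{theorem}

\proof After a reflection, we may assume that $f$ and $g$ have the same orientation. The systems
$$
f_\tau(u)=f(0)+\frac{f(\tau u)-f(0)}{\tau},\qquad \partial_if_\tau(u)=(\partial_if)(\tau u),
$$
form a smooth family joining $f$ to an affine orthogonal system at $\tau=0$. The same holds for $g$, and the affine systems with a given orientation form a connected manifold. Hence there is a smooth family $y(\tau)$, $0\leq\tau\leq1$, from $f$ to $g$.

Let $U$ be a neighborhood of this path in ${\cal B}$, of radius $r<\eta$, on which the $v_i$ are bounded below by a positive constant. Take the seeds of Proposition \ref{prop:inf} and put
$$
Z_N(\tau,y)=\sum_{\nu\leq N}\big(a_\nu(\tau)\wedge b_\nu(\tau)\big)(y).
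$$
By \eqref{eq:lip} and \eqref{eq:series}, $Z_N(\tau,\cdot)$ has a Lipschitz constant $\Lambda$ on $U$ that depends on neither $N$ nor $\tau$. Put $\delta=re^{-\Lambda}/2$, and fix $N$ such that
$$
\|Z_N(\tau,y(\tau))-\dot y(\tau)\|\leq\delta\quad\text{for all }\tau .
$$

Let $\e=1/K$, where $K$ is a large integer, and set $y_0=y(0)$. Suppose that an orthogonal system $y_k\in U$ has been reached, with $k<K$. Apply Lemma \ref{le:step} successively with the pairs $(a_\nu(k\e),b_\nu(k\e))$, $\nu\leq N$. By \eqref{eq:lip}, this gives a chain from $y_k$ to a system $y_{k+1}$ with
$$
\|y_{k+1}-y_k-\e Z_N(k\e,y_k)\|\leq C_N\e^2 .
$$
The errors $E_k=\|y_k-y(k\e)\|$ therefore satisfy
$$
E_{k+1}\leq(1+\Lambda\e)E_k+\delta\e+C_N'\e^2,\qquad E_0=0,
$$
so that $E_{k+1}\leq e^\Lambda(\delta+C_N'\e)$. For large $K$ this is less than $r$. Hence the construction stays in $U$ up to $k=K$, and $\|y_K-y(1)\|<\eta$.\qed

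\section{Approximation by rational systems}

In this section we apply Theorem \ref{thm:main} to the Cartesian system $f(u)=u$. For it $h=0$, so its potentials are the maps $\va=\sum_k\va_k(u_k)$, with $\gamma_i=\va_i'$ and $\beta_i=\va_i''$. Its vectorial Ribaucour transforms have components
\begin{equation}\label{eq:explicit}
\tilde f_i=u_i-(\va_i')^t\,\Omega^{-1}\sum_k\va_k,\qquad
\Omega=A+\sum_k\Big(\frac12\va_k'(0)\va_k'(0)^t+\int_0^{u_k}\va_k'(\va_k'')^t\,ds\Big),
\end{equation}
where $A$ is a skew-symmetric constant.

\begin{theorem}\label{thm:rat}
Every orthogonal system on $D$ is a $C^\infty$-limit of orthogonal systems \eqref{eq:explicit} in which the $\va_k$ are polynomials. For these systems, $\tilde f$, $\tilde v_i$ and $\tilde X_i$ are rational functions without poles on $D$.
\end{theorem}

\proof By Theorem \ref{thm:main} and Corollary \ref{cor:chain}, the given system is $C^m$-close to a regular transform \eqref{eq:explicit} with smooth $\va_k$. Approximate the $\va_k$ in $C^{m+2}$ by polynomials, keeping $A$ fixed. The new data are regular, and their transform is $C^m$-close to the old one. Now $\Omega$ is polynomial, so all the maps in \eqref{eq:transf} are rational.\qed

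An immersion $f\colon D\to\R^N$ is \emph{holonomic} if its first and second fundamental forms are both diagonal in the coordinates $u_1,\dots,u_n$. Its normal bundle is then flat. Following \cite{dt}, a Ribaucour transform of such an $f$ is an immersion $f-2\va F/|F|^2$, where $F\colon D\to\R^N$ has tangent part $f_*\nabla\va$ and $dF$ takes tangent values.

\begin{corollary}\label{cor:sub}
The iterated Ribaucour transforms of any holonomic immersion $D\to\R^N$ are $C^\infty$-dense among all holonomic immersions $D\to\R^N$. So are the rational holonomic immersions that have rational orthonormal frames of principal directions and of parallel normal fields.
\end{corollary}

\proof Let $\xi_1,\dots,\xi_{N-n}$ be a parallel orthonormal normal frame of a holonomic immersion $f$. For small $\delta$, the map $f(u)+\sum_rt_r\xi_r(u)$ is an orthogonal system on $D\times[0,\delta]^{N-n}$. Conversely, by \eqref{eq:frame}, the restriction of any orthogonal system on this box to $t=0$ is holonomic, and $X_{n+1},\dots,X_N$ is a parallel normal frame of it. A Ribaucour transformation of systems restricts to one of immersions. Now apply Theorems \ref{thm:main} and \ref{thm:rat}.\qed

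\section{Approximation by algebro-geometric systems}

In this section we prove that the systems constructed by Krichever \cite{kr} are dense. We first recall their definition. The data are:
\begin{itemize}
\item[(i)] a connected compact Riemann surface $\Gamma$ of genus $g$, with a holomorphic involution $\sigma$ whose fixed points are $P_1,\dots,P_n,Q_1,\dots,Q_n$;
\item[(ii)] local parameters $1/z_i$ at $P_i$ that are odd under $\sigma$;
\item[(iii)] effective divisors $R=R_1+\dots+R_l$ and $E$, with $\deg E=g+l-1$, and a $\sigma$-invariant meromorphic differential $\varpi$ with divisor
$$
E+\sigma E+P-Q-R-\sigma R,\qquad P=\sum_iP_i,\quad Q=\sum_iQ_i .
$$
\end{itemize}
The \emph{Baker--Akhiezer function} $\psi(u,\cdot)$ is meromorphic off $P$ with poles bounded by $E$. It equals $1$ at each $R_\alpha$, and $e^{-u_iz_i}\psi$ is holomorphic at $P_i$. For $i\neq j$, the differential $\partial_i\psi\cdot\sigma^*(\partial_j\psi)\,\varpi$ has poles only at the $Q_k$. Hence
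$$
\sum_k\eta_k\,\partial_i\psi(u,Q_k)\,\partial_j\psi(u,Q_k)=0,\qquad \eta_k=\Res_{Q_k}\varpi .
$$
Suppose that $\psi$ exists and is unique for all $u\in D$, that the $\eta_k$ are positive and that the $\psi(u,Q_k)$ are real. If the map with components $\pm\sqrt{\eta_k}\,\psi(u,Q_k)$ is an immersion, it is thus an orthogonal system. We call it an \emph{algebro-geometric system}.

Our base system is now $f^0=(e^{u_1},\dots,e^{u_n})$, for which $v_i=e^{u_i}$, $X_i=e_i$ and $h=0$. Given indices $i(b)\in\{1,\dots,n\}$ and numbers $\lambda_b>1$, $1\leq b\leq N$, consider the $\R^N$-valued potential with components
\begin{equation}\label{eq:exp}
\va_b=e^{(\lambda_b+1)u_{i(b)}} .
\end{equation}
The $b$-th component of $\gamma_{i(b)}$ is $(\lambda_b+1)e^{\lambda_bu_{i(b)}}$, that of $\beta_{i(b)}$ is $\lambda_b$ times this, and those of the other $\gamma_i$ and $\beta_i$ vanish. Put
$$
C_b(z,s)=\frac{(z+1)(\lambda_b+1)\lambda_b}{z+\lambda_b}\,e^{(z+\lambda_b)s},\qquad
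C_{ab}=\begin{cases}C_b(\lambda_a,u_{i(b)})&\text{if } i(a)=i(b),\\ 0&\text{otherwise.}\end{cases}
$$
The matrix $C=(C_{ab})$ solves the Sylvester equation $LC+CL=\sum_k\gamma_k\beta_k^t$, where $L=\text{diag}(\lambda_b)$. It also satisfies \eqref{eq:omega}. So the Ribaucour data with potential \eqref{eq:exp} are given by $\Omega=A+C$, with $A$ skew-symmetric.

We call such data \emph{nodal} if the $\lambda_b$ are distinct and there is a fixed point free involution $b\mapsto b'$ of $\{1,\dots,N\}$ such that
\begin{itemize}
\item[(a)] $A_{ab}\neq0$ if and only if $a=b'$;
\item[(b)] the graph on $\{1,\dots,n\}$ with edges $\{i(b),i(b')\}$ is connected.
\end{itemize}

\begin{lemma}\label{le:nodal}
Every orthogonal system with the orientation of $f^0$ is a $C^\infty$-limit of transforms of $f^0$ with regular nodal data.
\end{lemma}

\proof By Theorem \ref{thm:main} and Corollary \ref{cor:chain}, it suffices to approximate a transform of $f^0$ with regular data. We may take $\dim V$ even, because each scalar transformation reverses orientation. Its potential is a sum of functions of one variable. The span of $e^{3s},e^{4s},\dots$ is dense in $C^{m+2}[0,\ell_i]$. So we may assume that the potential is $M\va$, where $\va$ is as in \eqref{eq:exp}, every index $i$ occurs among the $i(b)$, and $M\colon\R^N\to V$ is linear. Then $\Omega=A+MCM^t$ with $A$ skew-symmetric. Since $\dim V$ is even, we may also assume that $A$ is invertible.

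With $S=M^tA^{-1}M$ we have
$$
\det\Omega=\det A\,\det(I+SC),\qquad M^t\Omega^{-1}M=(I+SC)^{-1}S .
$$
Thus the transform and its regularity depend on $(V,M,A)$ only through the skew-symmetric matrix $S$. Perturb $S$ so that $S_{bc}\neq0$ whenever $b\neq c$.

We now realize this $S$ by new data. Let $V$ have an orthonormal basis indexed by the ordered pairs $(b,c)$ with $b\neq c$, and let $(Mx)_{(b,c)}=x_b$. Let $A^{-1}$ have the entry $S_{bc}$ in position $((b,c),(c,b))$ and no other nonzero entries. Then $M^tA^{-1}M=S$. The potential $M\va$ is again of the form \eqref{eq:exp}, now with repeated exponents, and $MCM^t$ is its matrix $C$. Conditions (a) and (b) hold for the involution $(b,c)\mapsto(c,b)$. A last small perturbation makes the exponents distinct.\qed

\begin{theorem}\label{thm:kri}
Every orthogonal system on $D$ is a $C^\infty$-limit of algebro-geometric systems with smooth spectral curves.
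\end{theorem}

\proof The class of algebro-geometric systems is invariant under changing the sign of a component. By Lemma \ref{le:nodal}, it suffices to approximate the transform $\tilde f$ of $f^0$ with regular nodal data. We first attach a nodal curve to $\tilde f$, and then smooth it.

Let $\Gamma_1,\dots,\Gamma_n$ be copies of $\C P^1$, each with coordinate $z$ and involution $\sigma(z)=-z$. On $\Gamma_i$ let $P_i$, $Q_i$ and $R_i$ be the points $\infty$, $0$ and $-1$. Put $w=\Omega^{-1}\va$ and
$$
\Psi_i(u,z)=e^{(z+1)u_i}-\sum_{b:\ i(b)=i}C_b(z,u_i)\,w_b(u).
$$
Then $e^{-zu_i}\Psi_i$ is rational in $z$ and finite at $\infty$, with at most simple poles at the points $-\lambda_b$, $i(b)=i$. From \eqref{eq:transf} and $\va-Cw=Aw$ we obtain
\begin{equation}\label{eq:values}
\begin{gathered}
\Psi_i(u,-1)=1,\qquad \Psi_i(u,0)=\tilde f_i(u),\\
\Psi_{i(b)}(u,\lambda_b)=A_{bb'}w_{b'}(u),\qquad \Res_{z=-\lambda_b}\Psi_{i(b)}=(\lambda_b^2-1)\lambda_b\,w_b(u).
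\end{gathered}
\end{equation}
Write
$$
s_i(z)=\Psi_i(0,z)=\frac{p_i(z)}{\prod_{i(b)=i}(z+\lambda_b)} .
$$
We may assume that all the $w_b(0)$ are nonzero, that $p_i$ has the same degree as the denominator, that $p_i(1)\neq0$, and that $p_i(z)$ and $p_i(-z)$ have no common root. Indeed, replace $A$ by $\rho A$. Each of these conditions says that a rational function of $\rho$ does not vanish. They all hold for large $\rho$, because then $\rho\,w(0)\to A^{-1}(1,\dots,1)^t$ and $s_i\to1$. So they hold for all $\rho\neq1$ close to $1$.

Let $E_0$ be the divisor of the zeros of all the $p_i$. It has degree $N$ and is disjoint from $\sigma E_0$. By \eqref{eq:values} and the preceding conditions, it also avoids $P$, $Q$, $R$, $\sigma R$ and the points $\pm\lambda_b\in\Gamma_{i(b)}$.

Let $\Gamma^0$ be the curve obtained by identifying $\lambda_b\in\Gamma_{i(b)}$ with $-\lambda_{b'}\in\Gamma_{i(b')}$, for each $b$. It is connected by (b), and has $N$ nodes and arithmetic genus $g=N-n+1$. Thus $\deg E_0=g+l-1$ with $l=n$. The involution $\sigma$ interchanges the nodes $b$ and $b'$. Define
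$$
\varpi_0=\frac{s_i(z)\,s_i(-z)}{z(1-z^2)}\,dz,\qquad \psi_0=\frac{\Psi_i}{s_i}\qquad\text{on }\Gamma_i .
$$
By \eqref{eq:values}, the residue of $\varpi_0$ at both points $\pm\lambda_b\in\Gamma_{i(b)}$ is $A_{bb'}w_b(0)w_{b'}(0)\neq0$. Since $A$ is skew-symmetric, the two residues at each node are opposite. Hence $\varpi_0$ is a $\sigma$-invariant meromorphic section of the dualizing sheaf of $\Gamma^0$, with divisor $E_0+\sigma E_0+P-Q-R-\sigma R$. Its residue at $Q_k$ is $\tilde f_k(0)^2>0$.

Again by \eqref{eq:values}, $\psi_0$ takes the value $w_{b'}(u)/w_{b'}(0)$ on both branches at the node $b$. So it is a Baker--Akhiezer function on $\Gamma^0$, and
\begin{equation}\label{eq:limit}
\psi_0(u,Q_k)=\tilde f_k(u)/\tilde f_k(0).
\end{equation}
It is the only one, for each $u\in D$. For let $\chi$ be the difference of two of them. Then $\chi s_i$ vanishes at $z=-1$, so that
$$
\chi s_i=-\sum_{i(b)=i}C_b(z,u_i)\,\zeta_b
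$$
for some $\zeta\in\C^N$. The conditions at the nodes read $-C\zeta=A\zeta$, that is, $\Omega\zeta=0$. Hence $\chi=0$.

We now smooth the nodes. At the node $b$ take the coordinates $x_b=z-\lambda_b$ on $\Gamma_{i(b)}$ and $x_b^*=z+\lambda_{b'}$ on $\Gamma_{i(b')}$, and replace $x_bx_b^*=0$ by $x_bx_b^*=t$. This gives a proper flat family of curves $\Gamma^t$ over a small disk, smooth for $t\neq0$; see \cite[Chapter X]{acg}. The involution $\sigma$ extends to the family, with fixed points $P_i$ and $Q_i$ only, and so does complex conjugation.

The dualizing sheaf of $\Gamma^0$ twisted by $Q+R+\sigma R$ has vanishing $H^1$, by duality and because $\Gamma^0$ is connected. By the base change theorem, $\varpi_0$ extends to a holomorphic family of sections $\varpi_t$ of the corresponding sheaves on $\Gamma^t$. After averaging, $\varpi_t$ is $\sigma$-invariant, and real for real $t$. For small $t$ its zeros are close to those of $\varpi_0$. Let $E_t$ be the divisor of those near $E_0$. Those near $\sigma E_0$ form $\sigma E_t$. The single zero near $P_i$ is fixed by $\sigma$, and hence is $P_i$. Thus $\Gamma^t$, $R$, $E_t$ and $\varpi_t$ are data as in (i)--(iii) for $t\neq0$.

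The functions with poles bounded by $E_t$, and such that $e^{-u_iz}\psi$ is holomorphic at each $P_i$, are the sections of a line bundle ${\cal L}_{t,u}$ on $\Gamma^t$. This bundle depends holomorphically on $t$ and on $u\in\C^n$. The bundle ${\cal L}_{t,u}(-R)$ has degree $g-1$, and we have seen that it has no nonzero sections if $t=0$ and $u\in D$. By Riemann--Roch and semicontinuity, both its cohomology groups vanish for $(t,u)$ in a complex neighborhood of $\{0\}\times D$. On that neighborhood, evaluation at $R$ is an isomorphism from $H^0({\cal L}_{t,u})$ onto $\C^n$. So the Baker--Akhiezer function $\psi_t$ exists and is unique, and by base change $\psi_t(u,Q_k)$ is holomorphic in $(t,u)$. By uniqueness it is real for real $t$ and $u$.

Finally, $\eta_k(t)=\Res_{Q_k}\varpi_t$ is positive for small real $t$ and tends to $\tilde f_k(0)^2$. By \eqref{eq:limit}, with the sign of $\tilde f_k(0)$,
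$$
\pm\sqrt{\eta_k(t)}\;\psi_t(\cdot,Q_k)\longrightarrow\tilde f_k\quad\text{in }C^\infty(D)\text{ as }t\to0 .
$$
In particular these maps are immersions for small real $t\neq0$, and they are the required systems.\qed

\section{Examples}

In this section we write out the simplest instance of the transformation \eqref{eq:large}. Take $n=2$, the Cartesian system, and the potential $\va=(a(u_1),b(u_2))^t$. For a constant $k\neq0$,
$$
\Omega=\begin{pmatrix}a'^2/2&k\\-k&b'^2/2\end{pmatrix},\qquad \Delta=\det\Omega=k^2+\frac{a'^2b'^2}{4}>0 .
$$
The data are regular on $D$ if $|k|$ is large. The transform is
$$
\tilde f=\Big(u_1-\frac{a'}{\Delta}\Big(\frac{ab'^2}{2}-kb\Big),\ \ u_2-\frac{b'}{\Delta}\Big(ka+\frac{ba'^2}{2}\Big)\Big),
$$
and its frame is the Cartesian one turned through the angle $-2\arctan(a'b'/2k)$. To first order in $1/k$, this angle is a product of a function of $u_1$ and a function of $u_2$. The angle of a general planar system is an arbitrary function of both variables. For the Cartesian system, the Fourier expansion in the proof of Proposition \ref{prop:inf} just writes the variation of this angle as a sum of such products.

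The choice $a=u_1^2/2$, $b=u_2^2/2$ gives the rational system
$$
\tilde f=\frac{2k}{4k^2+u_1^2u_2^2}\,\big(u_1(2k+u_2^2),\ u_2(2k-u_1^2)\big)
$$
of the type in Theorem \ref{thm:rat}. If we start instead from $f^0$ and take one exponential \eqref{eq:exp} in each variable, with distinct exponents, the data are nodal. The curve $\Gamma^0$ then consists of two lines meeting at two points, and the proof of Theorem \ref{thm:kri} approximates the transform by systems with elliptic spectral curves.

\end{document}
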